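# A short proof that the Santa Claus configuration LP has integrality gap at most 7/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haxell and Szabó proved that the configuration LP for restricted max-min allocation has integrality gap at most $53/15$. We give a short proof of the stronger bound $7/2$. Like the earlier proofs, it uses the topological Hall theorem and Meshulam's inequality. It avoids the structural case analysis of Haxell and Szabó, on which the later proofs of Boehmer and Huang also rest, and the spectral theorem that Boehmer and Huang use in addition. An appendix proves the two standard tools by counting modulo 2, so the paper is self-contained.

## 1. Introduction

An instance of *restricted max-min allocation*, or the *Santa Claus problem*, consists of a finite set $P$ of players, a finite set $R$ of items with values $v_r>0$, and a set $L_p\subseteq R$ for each player $p$. Write $v(S)=\sum_{r\in S}v_r$.

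Given $T>0$, a *configuration* is a pair $(p,S)$ with $S\subseteq L_p$ and $v(S)\ge T$. The configuration LP of Bansal and Sviridenko [BS], denoted $\mathrm{CLP}(T)$, asks for weights $x_{p,S}\ge0$ on the configurations such that

$$
\sum_{S}x_{p,S}\ge 1\quad(p\in P),\qquad\qquad \sum_{(p,S):\,r\in S}x_{p,S}\le 1\quad(r\in R). \tag{1}
$$

**Theorem 1.** *If $\mathrm{CLP}(T)$ is feasible, then there are pairwise disjoint sets $e_p\subseteq L_p$, one for each $p\in P$, with $v(e_p)\ge \frac27T$. In other words, the integrality gap is at most $7/2$.*

Since $\frac27>\frac{15}{53}$, this contains the main theorem of Haxell and Szabó [HS, Theorems 1.1 and 2.1].

### Previous results

Feige [F] proved that the gap is bounded by a constant, and Asadpour, Feige and Saberi [AFS] proved the bound $4$. Refinements of their local search gave $23/6$ [JR, CM1] and then $3.808$ [CM2].

Haxell and Szabó [HS] introduced topological methods and obtained $53/15$. The core of their proof is a structural result, [HS, Theorem 4.1], proved by a nested case analysis that fills their Section 6. They apply it in a four-phase process and combine four inequalities obtained from the dual LP.

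The best known bound is $17/5$, due to Boehmer and Huang [BH]. Section 3 of their paper gives an easier proof of $7/2$, which is the simplest earlier proof of the Haxell–Szabó bound known to us. It runs a process with six rules and relies on two substantial results: [HS, Theorem 4.1] and a spectral theorem of Aharoni, Berger and Meshulam [ABM].

### What is new

Our contribution is the proof; we do not improve on $17/5$. There are three simplifications.

1. **The structural theorem is not needed.** We first remove, with a one-line estimate, all minimal satisfying sets other than pairs of large items. Only then do we look for structure, and what remains is a check on three items (Step 2 below).
2. **The spectral theorem is not needed.** For pairs, a weaker connectivity bound suffices. It follows by a short induction, because some maximum fractional matching has an edge of weight at least $1/2$ (Lemma 3).
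3. **One minimal choice replaces the phases and rules.** It also handles the items that satisfy a player on their own. The LP solution is used once, in the final count.

The conflict graph, the method of charging explosions to a set of items, and the use of two explosions on five items come from [HS]. The idea of stopping when only pairs remain and bounding their contribution fractionally is due to [BH], where estimate (2) below also appears. Counting the matching weight destroyed by an explosion, as in Lemma 3, is done for bipartite graphs in [ABBSZ].

## 2. The standard tools

Graphs are finite, and subgraphs need not be induced. For an edge $uw$ of a graph $G$, let $G-uw$ be obtained by deleting that edge. Let $G\divideontimes uw$ be obtained by *exploding* it, that is, by removing $u$, $w$ and all their neighbours.

Let $\eta(G)\in\{0,1,2,\dots,\infty\}$ be the mod 2 homological connectivity of the independence complex of $G$, plus two. We use only the following three properties, which [HS] and [BH] also use. The appendix gives the definition and proofs.

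* **(A)** If $G$ has an isolated vertex, then $\eta(G)=\infty$.
* **(B) Meshulam's inequality** [M2]. For every edge $uw$ of $G$,
$$\eta(G)\ge\min\{\eta(G-uw),\ \eta(G\divideontimes uw)+1\}.$$
* **(C) Topological Hall theorem** [AH, M1, M2]. Let $V(G)$ be partitioned into classes $V_p$, $p\in P$, and let $G_U$ be the subgraph induced by $\bigcup_{p\in U}V_p$. If $\eta(G_U)\ge|U|$ for every $U\subseteq P$, then some independent set of $G$ has one vertex in each class.

As in [HS], we can force an explosion at any prescribed vertex.

**Lemma 2.** *Let $\eta(G)<\infty$ and $u\in V(G)$. Then there are a neighbour $w$ of $u$ and a subgraph $G'$ of $G-u$ such that $\eta(G')\le\eta(G)-1$ and $G'$ contains every vertex of $G$ adjacent to neither $u$ nor $w$.*

*Proof.* Among the spanning subgraphs $G_0$ of $G$ with $\eta(G_0)\le\eta(G)$, take one with the fewest edges. By (A), $u$ has a neighbour $w$ in $G_0$. By minimality, $\eta(G_0-uw)>\eta(G_0)$. By (B), the graph $G'=G_0\divideontimes uw$ therefore has the required properties. ∎

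## 3. Proof of Theorem 1

Scale the values so that $T=7/2$. Each player must now receive value at least $1$. A *bundle* is an inclusion-minimal set of items of value at least $1$. Thus every proper subset of a bundle has value less than $1$, and every set of value at least $1$ contains a bundle.

The *conflict graph* $H$ has a vertex $e^p$ for each player $p$ and each bundle $e\subseteq L_p$. Vertices $e^p$ and $f^q$ are adjacent if $p\ne q$ and $e\cap f\neq\emptyset$. Partition the vertices by player. An independent set with one vertex in each class is the allocation we want. By (C), it suffices to prove that $\eta(H_U)\ge|U|$ for every $U\subseteq P$.

### Subgraphs whose bundles are pairs

Let $G$ be a subgraph of $H$. A *packing* on $G$ is a nonnegative weighting $y$ of $V(G)$ such that, for each item, the vertices whose bundles contain it have total weight at most $1$. Let $\nu^*(G)$ be the maximum total weight of a packing.

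**Lemma 3.** *If the bundle of every vertex of $G$ has exactly two items, then $\nu^*(G)\le\frac52\eta(G)$.*

*Proof.* We use induction on $|V(G)|$. We may assume that $V(G)\neq\emptyset$ and $\eta(G)<\infty$.

Take a maximum packing $y$ that is an extreme point of the polytope of packings. If $y$ has $k$ positive coordinates, then at least $k$ item constraints are tight. Each coordinate occurs in two item constraints, so the total weight is at least $k/2$. Hence $y(e^p)\ge\frac12$ for some vertex $e^p$.

Apply Lemma 2 to $e^p$, obtaining a neighbour $f^q$ and a subgraph $G'$. The set $e\cup f$ has at most three items, and summing their constraints counts $y(e^p)$ twice. So the vertices whose bundles meet $e\cup f$ have total weight at most $3-\frac12$. All other vertices lie in $G'$. By induction,

$$\nu^*(G)\le\nu^*(G')+\tfrac52\le\tfrac52\bigl(\eta(G')+1\bigr)\le\tfrac52\eta(G).\qquad\blacksquare$$

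### The general case

Fix $U\subseteq P$. We may assume that $\eta(H_U)<\infty$. Define the *cost* of a set $X$ of items by

$$c(X)=\sum_{r\in X}\min\{v_r,\tfrac52\},$$

so that $\min\{v(X),\frac52\}\le c(X)\le v(X)$. Call an item $r$ *large* if $\frac12<v_r<1$. Any two large items form a bundle.

A *state* $(G,W)$ consists of a subgraph $G$ of $H_U$ and a set $W\subseteq R$ such that

* **(i)** $G$ contains every vertex of $H_U$ whose bundle is disjoint from $W$;
* **(ii)** $c(W)+\frac52\eta(G)\le\frac52\eta(H_U)$.

For example, $(H_U,\emptyset)$ is a state. **Choose a state $(G,W)$ that minimises $|V(G)|+|E(G)|$.** By (ii), $\eta(G)$ is finite, so $G$ has no isolated vertex.

**Step 1.** *Every bundle occurring in $G$ is a pair of large items, and adjacent vertices of $G$ have different bundles.*

Let $e^pf^q$ be an edge of $G$. Then $c(e\cup f)>\frac52$, since otherwise (B) shows that one of

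$$(G-e^pf^q,\ W)\qquad\text{and}\qquad(G\divideontimes e^pf^q,\ W\cup e\cup f)$$

is a smaller state. For each $r\in e$, the sets $e\setminus\{r\}$ and $f\setminus e$ are proper subsets of bundles. Therefore

$$\tfrac52<v(e\cup f)=v_r+v(e\setminus\{r\})+v(f\setminus e)<v_r+2. \tag{2}$$

So every item of $e$ has value above $\frac12$, and $e$ is a singleton or a pair of large items. In both cases $c(e)\le\frac52<c(e\cup f)$, so $f\ne e$. A singleton bundle meets no other bundle, so $e$ is a pair. This proves the claim, because every vertex of $G$ lies on an edge.

**Step 2.** *For each $p\in U$, the set $L_p\setminus W$ contains at most two large items.*

Suppose that it contains three, say $r,s,t$. By (i), the vertices $\{r,s\}^p$, $\{r,t\}^p$ and $\{s,t\}^p$ lie in $G$. They are pairwise nonadjacent, since they belong to the same player.

Apply Lemma 2 to $\{r,s\}^p$, obtaining a neighbour $f^q$ and a subgraph $G'$. By Step 1, $f$ is a pair containing exactly one of $r$ and $s$, say $r$.

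* If $f\neq\{r,t\}$, then $f$ is disjoint from $\{s,t\}$, so $\{s,t\}^p$ is not adjacent to $f^q$.
* If $f=\{r,t\}$, then $\{r,t\}^p$ is not adjacent to $f^q$ in $G$, by Step 1.

So one of these two vertices lies in $G'$. Apply Lemma 2 to that vertex in $G'$, obtaining a neighbour with bundle $g$ and a subgraph $G''$ with $\eta(G'')\le\eta(G)-2$.

Both $f$ and $g$ are pairs of large items that meet $\{r,s,t\}$. Hence $Y=\{r,s,t\}\cup f\cup g$ consists of at most five large items, and $c(Y)\le5$. Every vertex of $G$ whose bundle is disjoint from $Y$ lies in $G''$. Thus $(G'',W\cup Y)$ is a smaller state, a contradiction.

**Step 3.** *We have $\eta(H_U)\ge|U|$.*

Let $(p,S)$ be a configuration with $p\in U$. If $v(S\setminus W)<1$, then $v(S\cap W)>\frac52$, so

$$c(S\cap W)\ge\tfrac52.$$

Otherwise call $(p,S)$ *unfinished*. Then $S\setminus W$ contains a bundle. By (i) and Steps 1 and 2, it contains exactly one bundle. This bundle is a pair $\{r,s\}$ of large items, and $\{r,s\}^p\in V(G)$. Removing $r$ from $S\setminus W$ leaves a set that contains no bundle, so $v(S\setminus W)<v_r+1<2$. Hence

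$$c(S\cap W)\ge\tfrac32.$$

Now let $x$ satisfy (1), and let $m$ be the total weight of the unfinished configurations. Move the weight of each unfinished configuration to its vertex $\{r,s\}^p$. By (1), the result is a packing on $G$. Step 1 and Lemma 3 then give $m\le\frac52\eta(G)$. Using both parts of (1), and then (ii), we obtain

$$
\tfrac52|U|\ \le \sum_{(p,S):\,p\in U}\tfrac52\,x_{p,S}
\ \le \sum_{(p,S):\,p\in U}x_{p,S}\,c(S\cap W)\ +\ m
\ \le\ c(W)+\tfrac52\eta(G)\ \le\ \tfrac52\eta(H_U).
$$

This proves Step 3, and with it Theorem 1. ∎

## Appendix. Proofs of (A), (B) and (C)

This material is standard and is included only for completeness. See [M1, M2] for the homological approach and [H] for an elementary treatment.

For $k\ge0$, a *$k$-chain* of $G$ is a formal sum modulo 2 of independent sets with $k$ elements. Put $\partial I=\sum_{u\in I}(I\setminus\{u\})$ and extend linearly, so that $\partial\partial=0$. A *$k$-cycle* is a $k$-chain $z$ with $\partial z=0$.

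Define $\eta(G)$ to be the least $k$ for which some $k$-cycle of $G$ is not of the form $\partial a$ with $a$ a $(k+1)$-chain of $G$. If there is no such $k$, put $\eta(G)=\infty$.

If no set of a chain $a$ contains the vertex $u$, write $u\cdot a$ for the result of adding $u$ to each set. Then $\partial(u\cdot a)=a+u\cdot\partial a$.

**Proof of (A).** Let $u$ be isolated. Write a cycle as $z=z_0+u\cdot z_1$, where $z_0$ and $z_1$ do not involve $u$. From $\partial z=0$ we get $z_1=\partial z_0$. Hence $z=\partial(u\cdot z_0)$. ∎

**Proof of (B).** Let $z$ be a $k$-cycle of $G$, where $k<\eta(G-uw)$ and $k-1<\eta(G\divideontimes uw)$. Then $z=\partial a$ for a chain $a$ of $G-uw$. Write $a=a_0+u\cdot w\cdot b$, where $a_0$ is a chain of $G$ and $b$ is a $(k-1)$-chain of $G\divideontimes uw$ (with $b=0$ if $k=0$).

No set of $z$ contains both $u$ and $w$, so $\partial b=0$. Hence $b=\partial b'$ for a chain $b'$ of $G\divideontimes uw$. Now

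$$a+\partial(u\cdot w\cdot b')=a_0+u\cdot b'+w\cdot b'$$

is a chain of $G$ whose boundary is $z$. ∎

**Proof of (C).** By induction on $|U|$, we choose $|U|$-chains $a_U$ of $G_U$ such that

$$\partial a_U=\sum_{q\in U}a_{U\setminus\{q\}}.$$

Let $a_\emptyset$ be the chain whose only term is the empty set. For $U\neq\emptyset$, the right-hand side is a $(|U|-1)$-cycle of $G_U$, because each $a_{U\setminus\{q,q'\}}$ occurs twice in its boundary. Since $\eta(G_U)\ge|U|$, the chain $a_U$ exists.

Call a set a *$U$-transversal* if it consists of one vertex from each $V_p$ with $p\in U$. Fix $p\in U$. A set of $|U|$ vertices of $G_U$ contains exactly one $(U\setminus\{p\})$-transversal if it is a $U$-transversal, and zero or two otherwise. So the number of $U$-transversals in $a_U$ has the same parity as the number of $(U\setminus\{p\})$-transversals in $\partial a_U$.

The latter are exactly those of $a_{U\setminus\{p\}}$, since $a_{U\setminus\{q\}}$ uses no vertex of $V_q$. By induction, their number is odd. Hence $a_P$ contains a $P$-transversal, which is the required independent set. ∎

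## References

[ABBSZ] R. Aharoni, E. Berger, J. Briggs, E. Segal-Halevi and S. Zerbib, Fractionally balanced hypergraphs and rainbow KKM theorems, arXiv:2011.01053.

[ABM] R. Aharoni, E. Berger and R. Meshulam, Eigenvalues and homology of flag complexes and vector representations of graphs, *Geom. Funct. Anal.* 15 (2005), 555–566.

[AH] R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, *J. Graph Theory* 35 (2000), 83–88.

[AFS] A. Asadpour, U. Feige and A. Saberi, Santa Claus meets hypergraph matchings, *ACM Trans. Algorithms* 8 (2012).

[BS] N. Bansal and M. Sviridenko, The Santa Claus problem, *Proc. STOC 2006*, 31–40.

[BH] K. Boehmer and C.-C. Huang, Integrality gap of 3.4 for Santa Claus: a topology-based analysis, arXiv:2611.15392 (2026).

[CM1] S.-W. Cheng and Y. Mao, Integrality gap of the configuration LP for the restricted max-min fair allocation, preprint (2018).

[CM2] S.-W. Cheng and Y. Mao, Restricted max-min allocation: approximation and integrality gap, *Proc. ICALP 2019*.

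[F] U. Feige, On allocations that maximize fairness, *Proc. SODA 2008*, 287–293.

[H] P. Haxell, Independent transversals and hypergraph matchings: an elementary approach, in *Recent Trends in Combinatorics*, Springer, 2016.

[HS] P. Haxell and T. Szabó, Improved integrality gap in max-min allocation, or, topology at the North Pole, *Combinatorica* 45 (2025); arXiv:2202.01143.

[JR] K. Jansen and L. Rohwedder, A note on the integrality gap of the configuration LP for restricted Santa Claus, *Inform. Process. Lett.* 164 (2020).

[M1] R. Meshulam, The clique complex and hypergraph matching, *Combinatorica* 21 (2001), 89–94.

[M2] R. Meshulam, Domination numbers and homology, *J. Combin. Theory Ser. A* 102 (2003), 321–330.
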